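\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the averaging limit for the Smoluchowski-Kramers approximation in a varying magnetic field}
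\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the small mass limit $q_\e$ of a randomly forced charged particle in the plane, subject to a varying magnetic field and to a friction $\e$. By a theorem of Cerrai, Wehr and Zhu, the slow component of $q_\e$ converges, as $\e\to0$, to a diffusion on a graph. We deduce this from one energy inequality, used twice. No averaging theorem is invoked, and no exit probabilities are computed. The coefficients are only Lipschitz-continuous and the noise may be degenerate. We also show that the original statement can fail for some initial points, when the noise is tangent to the stable manifold of a saddle, and that our argument gives the convergence whenever it holds.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{newton}
\mu\,\ddot q(t)=b(q(t))-\la(q(t))A\dot q(t)+\si(q(t))\,\dot w(t),\qquad
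A=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $w$ is a planar Brownian motion. It governs a particle of mass $\mu$ acted on by a force $b$, a random force, and a magnetic field of variable intensity $\la>0$.

With a friction in place of the magnetic term, the limit $\mu\to0$ is the Smoluchowski-Kramers approximation; see \cite{f} for constant friction and \cite{hmvw} for variable friction. The magnetic term dissipates no energy, and in \cite{cf}, for constant $\la$, a small friction $\e$ was added to \eqref{newton}. Cerrai, Wehr and Zhu \cite{cwz} did the same for variable $\la$. After letting $\mu\to0$, they obtain a diffusion $q_\e$ that turns along the level curves of $\la$ with speed of order $1/\e$. Let $\Pi$ be the projection of the plane onto the graph $\Gamma$ of connected components of level sets of $\la$. Their main result, \cite[Theorem 4.4]{cwz}, is that $\Pi(q_\e)$ converges in law to an explicit Markov process on $\Gamma$.

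The proof in \cite{cwz} is a reduction to Zhu's extension \cite{z} of the Freidlin-Wentzell theorem \cite[Chapter 8]{fw}. In those works the trajectory is cut into excursions. One then needs an averaging principle inside the edges, an analysis of the extrema, a bound on the number of excursions, and the asymptotics of the exit times and exit probabilities near each separatrix. There are also analytic approaches. Sowers \cite{s} constructs approximate correctors near the separatrix. Ishii and Souganidis \cite{is} use PDE methods and allow degenerate noise. Barret and von Renesse \cite{bv} use convergence of Dirichlet forms; see also \cite{br,fs}. This last approach is the closest to ours. However, convergence of forms is an $L^2$ statement, which does not by itself reach a prescribed initial point.

In the present paper we give a direct proof, based on two lemmas. The first says that a test function on $\Gamma$ becomes a test function for $q_\e$ after a correction that is small in $L^2$. The second says that a bounded function which is small in $L^2$ is also small along the trajectory of $q_\e$. The reason is that a function of small energy is uniformly small on some arc transversal to the level curves, and the fast rotation carries $q_\e$ to that arc in a time $O(\e)$. The gluing conditions enter only as the boundary terms of an integration by parts.

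Several ingredients are known. Correcting the test function is the classical perturbed test function method. That an energy bound forces weak limits to be first integrals of a large incompressible drift is used, for instance, in \cite{bhn}. The coarea computation on the graph is as in \cite{bv}. The energy inequality for degenerate noise is of the kind used by Le Bris and Lions \cite{ll}, and the choice of the arc is in the spirit of the Courant-Lebesgue lemma. What we have not found elsewhere is the use of that arc to pass from $L^2$ to a fixed initial point.

The statement of \cite[Theorem 4.4]{cwz} needs one correction. Its hypotheses bound only the trace of $\si\si^\star$ from below, whereas \cite{z} assumes that the noise matrix is invertible near the critical points. Theorem \ref{main} gives the convergence for all initial points, apart from certain points on the stable manifold of a saddle at which $\si$ is singular. In Section \ref{sec4} we give a necessary and sufficient condition for those points, and an example in which the convergence fails.

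\section{The small mass limit of the regularized problem}

All the following conditions are among Hypotheses 1--3 of \cite{cwz}.

\begin{Hypothesis}\label{H1}
\begin{enumerate}
\item $b:\R^2\to\R^2$ and $\si:\R^2\to\R^{2\times2}$ are Lipschitz-continuous, and $\beta_0:=\frac14\Tr(\si\si^\star)$ has a positive infimum.
\item $\la\in C^4(\R^2)$ has bounded second derivatives, and $\la(x)\geq a(1+|x|^2)$ for some $a>0$.
\item $\la$ has finitely many critical points. They are non-degenerate and have distinct critical values.
\end{enumerate}
\end{Hypothesis}

Put $\La_\e=\e I+\la A$. For $0<\e\leq1$, the process $q_\e$ of \cite{cwz} is defined by
\begin{equation}\label{sk}
dq_\e=\left[\La_\e^{-1}b+S^\e\right](q_\e)\,dt+\La_\e^{-1}\si(q_\e)\,dw,\qquad q_\e(0)=q,
\end{equation}
where $S^\e_j=\sum_{i,l}\partial_i(\La_\e^{-1})_{jl}J^\e_{li}$ and $J^\e$ is the unique solution of $J^\e\La_\e^\star+\La_\e J^\e=\si\si^\star$. We set
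\[\nabla^\perp\la=A\nabla\la,\qquad m=\la^2/\beta_0,\qquad N=\si\si^\star-2\beta_0I.\]
The letter $C$ denotes constants independent of $\e$.

\begin{Lemma}\label{coeff}
Equation \eqref{sk} can be written as
\begin{equation}\label{sde}
dq_\e=\frac1\e\,\frac{\nabla^\perp\la}{m}(q_\e)\,dt+B_\e(q_\e)\,dt+\Sigma_\e(q_\e)\,dw,
\end{equation}
where $\Sigma_\e=\La_\e^{-1}\si$, $B_\e=\La_\e^{-1}b-M_\e\nabla\la$ and
\[M_\e=\frac1m A\La_\e^{-2}(\e I+2\la A)+\frac12A\La_\e^{-3}N.\]
We have $|B_\e(x)|+|\Sigma_\e(x)|\leq C/(1+|x|)$. As $\e\to0$, $B_\e$ and $\Sigma_\e$ converge in $W^{1,\infty}_{\rm loc}$ to
\[B=-\frac1\la Ab-\frac1{\la^3}\Big(2\beta_0I-\frac N2\Big)\nabla\la,\qquad \Sigma=-\frac1\la A\si.\]
\end{Lemma}

\begin{proof}
The matrix $N$ is symmetric and traceless, so it anticommutes with $A$ and $N\La_\e^\star=\La_\e N$. Hence $J^\e=\e^{-1}\beta_0I+\frac12\La_\e^{-1}N$. Since $\partial_i\La_\e^{-1}=-\partial_i\la\,A\La_\e^{-2}$, we get $S^\e=-A\La_\e^{-2}J^\e\nabla\la$. Now \eqref{sde} follows from
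\[-\la^2\La_\e^{-2}=I-\e\La_\e^{-2}(\e I+2\la A).\]
The bound holds because $|\La_\e^{-1}|\leq C/\la$, while $b$, $\si$ and $\nabla\la$ grow at most linearly. The convergence holds because $\La_\e^{-1}$ is a smooth function of $(\e,\la)\in\R\times(0,\infty)$.
\end{proof}

In particular, for fixed $\e$ the coefficients of \eqref{sde} are bounded and locally Lipschitz, so the equation is well posed. The limits $B$ and $\Sigma$ are those of \cite{cwz}, up to a misprint: there $\La_0^{-1}=-A/\la$ appears with the opposite sign.

\section{The averaging limit}

\subsection{Notations and assumptions}

The fast motion in \eqref{sde} is the flow
\begin{equation}\label{flow}
\dot X=m^{-1}\nabla^\perp\la\,(X).
\end{equation}
The graph $\Gamma$ is a tree with edges $I_1,\dots,I_n$. Each edge is parametrized by $z=\la$, which defines the path distance $d$, and $\Pi$ is locally Lipschitz. An interior point $z$ of $I_j$ corresponds to a periodic orbit $C_j(z)$. The exterior vertices are the extrema of $\la$ and the end $O_\infty$ of the only unbounded edge. An interior vertex $O_k$ corresponds to a saddle with its two homoclinic loops, and three edges $I_j\sim O_k$ meet there. As $z$ tends to $O_k$, the orbit $C_j(z)$ tends to a curve $C_{kj}$. For two of the edges $C_{kj}$ is a single loop, and for the third it is the union of both.

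Near a non-critical point $x_0$, the functions $z=\la(x)$ and $\theta=(x-x_0)\cdot\nabla^\perp\la(x_0)$ are coordinates. A \emph{box} at $x_0$ is a small rectangle in these coordinates, centered at $x_0$.

Let $\G u=\frac12\Tr(\Sigma\Sigma^\star D^2u)+B\cdot\nabla u$. With the notation $\langle g\rangle_j(z)=\oint_{C_j(z)}g\,|\nabla\la|^{-1}dl$, we define
\[T_j=\langle m\rangle_j,\qquad p_j=\langle m|\Sigma^\star\nabla\la|^2\rangle_j,\qquad \alpha_j=\frac{p_j}{T_j},\qquad \gamma_j=\frac{\langle m\,\G\la\rangle_j}{T_j},\]
and
\[\cL_jf=\frac12\alpha_jf''+\gamma_jf',\qquad \rho_{kj}=\oint_{C_{kj}}m\,|\Sigma^\star\nabla\la|^2\frac{dl}{|\nabla\la|}.\]

\begin{Definition}
The domain $D(L)$ consists of the functions $f\in C(\Gamma)$ with the following properties. On each edge, $f$ is $C^1$ up to the finite endpoints and twice differentiable in the interior. The functions $\cL_jf$ are the restrictions of one function $Lf\in C(\Gamma)$. At each interior vertex,
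\begin{equation}\label{glue}
\sum_{j:\,I_j\sim O_k}\pm\rho_{kj}f_j'(O_k)=0,
\end{equation}
where the sign is that of $z-\la(O_k)$ on $I_j$. Here $C(\Gamma)$ includes continuity at $O_\infty$, so $f$ and $Lf$ are bounded.
\end{Definition}

The statement of \cite[Theorem 4.4]{cwz} presupposes that the $\rho_{kj}$ are positive and that $(L,D(L))$ is the generator of a Markov process $Y$. As we check in Remark \ref{gen}, these two premises together are equivalent to the following condition.

\begin{Hypothesis}\label{H2}
All $\rho_{kj}$ are positive, and $\alpha_j>0$ in the interior of each $I_j$. In other words, every periodic orbit and every loop meets the open set $\cT=\{\Sigma^\star\nabla\la\neq0\}$.
\end{Hypothesis}

We use $Y$ only through the uniqueness of the martingale problem for a generator \cite[Theorem 4.4.1]{ek}. Namely, a continuous process $\tilde Y$ with the same initial point has the law of $Y$ if $f(\tilde Y(t))-\int_0^tLf(\tilde Y(s))\,ds$ is a martingale for every $f\in D(L)$.

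\begin{Definition}
A point $q$ is \emph{exceptional} if its orbit $X(t)$ under \eqref{flow} converges to a saddle as $t\to+\infty$ and, for every $t\geq0$, both columns of $\Sigma(X(t))$ are tangent to the stable manifold of that saddle.
\end{Definition}

There are no exceptional points if $\si$ is invertible at the saddles.

We shall need $\cL_j$ in divergence form. We have
\begin{equation}\label{divform}
m\,\G u=\tfrac12\dv(m\Sigma\Sigma^\star\nabla u)+c\cdot\nabla u,\qquad c:=mB-\tfrac12\dv(m\Sigma\Sigma^\star)\in L^\infty_{\rm loc}.
\end{equation}
The number $p_j(z)$ is the flux of the locally Lipschitz field $m\Sigma\Sigma^\star\nabla\la$ through $C_j(z)$. It tends to $\rho_{kj}$ at an interior vertex $O_k$, and to $0$ at an extremum. By the divergence theorem and the coarea formula, $p_j$ is locally Lipschitz inside $I_j$, with $p_j'=\langle\dv(m\Sigma\Sigma^\star\nabla\la)\rangle_j$. Thus \eqref{divform} with $u=\la$ gives
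\begin{equation}\label{edge}
T_j\,\cL_jf=\tfrac12(p_jf')'+\langle c\cdot\nabla\la\rangle_j\,f'\qquad\text{a.e. on }I_j.
\end{equation}

\subsection{Tightness and the energy inequality}

\begin{Lemma}\label{tight}
The laws of $\Pi(q_\e)$ are tight in $C([0,\infty);\Gamma)$, for the distance $d$.
\end{Lemma}

\begin{proof}
By It\^o's formula and Lemma \ref{coeff}, the drift and the diffusion coefficient of $\la(q_\e)$ are bounded uniformly in $\e$. So $\la(q_\e)$ is tight, by Kolmogorov's criterion. A continuous path in a tree covers the geodesic between its endpoints, and this consists of at most $n$ pieces of edges. Hence the modulus of continuity of $\Pi(q_\e)$ is at most $n$ times that of $\la(q_\e)$.
\end{proof}

We may assume that \eqref{sde} is elliptic for each fixed $\e$. Indeed, add to it a term $\eta_\e\,d\tilde w$, where $\tilde w$ is an independent planar Brownian motion. Solutions depend continuously on the coefficients. So we can take $\eta_\e\in(0,\e)$ so small that, with probability at least $1-\e$, the projections of the old and the new solution stay within distance $\e$ on $[0,1/\e]$. The two projections then have the same weak limits. For the rest of this section $q_\e$ is the new solution, and $\Sigma_\e$ and $\Sigma$ stand for the $2\times4$ matrices $(\Sigma_\e,\eta_\e I)$ and $(\Sigma,0)$. We still have $\Sigma_\e\to\Sigma$ in $W^{1,\infty}_{\rm loc}$.

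Fix $R$ larger than $\la(q)$ and than all critical values. Let $\Omega=\{\la<R\}$, let $\tau$ be the exit time of $q_\e$ from $\Omega$, and let $L_\e$ be the generator of $q_\e$. We recall two facts, for fixed $\e$. If $\kappa>0$ and $g\in C(\overline\Omega)$, the equation $\kappa u-L_\e u=g$ with a constant boundary value $u_0$ has a solution in $\bigcap_{p<\infty}W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ \cite[Theorem 9.15]{gt}. It\^o's formula applies to such functions \cite[Theorem 2.10.1]{k}, so that
\begin{equation}\label{ito}
u(q_\e(t\wedge\tau))-\int_0^{t\wedge\tau}(\kappa u-g)(q_\e(s))\,ds\quad\text{is a martingale.}
\end{equation}
Consequently
\begin{equation}\label{fk}
u(x)=\E_x\Big[\int_0^\tau e^{-\kappa t}g(q_\e(t))\,dt+e^{-\kappa\tau}u_0\Big].
\end{equation}

Define $c_\e$ as in \eqref{divform}, using $B_\e$ and $\Sigma_\e$. Then $c_\e\to c$ in $L^\infty(\Omega)$. We set
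\[\cE_\e(u,\ph)=\int_\Omega\Big(\kappa mu\ph+\frac m2\,\Sigma_\e^\star\nabla u\cdot\Sigma_\e^\star\nabla\ph-\ph\,c_\e\cdot\nabla u\Big),\qquad
\|\ph\|_\e^2=\int_\Omega\big(\ph^2+|\Sigma_\e^\star\nabla\ph|^2\big).\]
If $u$ is as above and $\ph$ is Lipschitz and vanishes on $\partial\Omega$, then
\begin{equation}\label{weak}
\cE_\e(u,\ph)-\frac1\e\int_\Omega\ph\,\nabla^\perp\la\cdot\nabla u=\int_\Omega mg\ph,
\qquad\text{and}\qquad\int_\Omega\ph\,\nabla^\perp\la\cdot\nabla\ph=0.
\end{equation}

\begin{Lemma}\label{energy}
There are $\kappa\geq1$ and $C$, independent of $\e$, such that for every Lipschitz $\ph$ vanishing on $\partial\Omega$
\begin{align}
\Big|\int_\Omega c_\e\cdot\nabla\ph\Big|&\leq C\int_\Omega\big(|\ph|+|\Sigma_\e^\star\nabla\ph|\big),\label{drift}\\
\|\ph\|_\e^2&\leq C\,\cE_\e(\ph,\ph).\label{coer}
\end{align}
\end{Lemma}

\begin{proof}
For a smooth field $V$ we have $\dv(VV^\star)=(\dv V)V+(V\cdot\nabla)V$ and
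\[\dv\big[(\dv V)V-(V\cdot\nabla)V\big]=(\Tr DV)^2-\Tr\big[(DV)^2\big]=2\det DV.\]
Therefore
\[\frac12\int_\Omega\dv(VV^\star)\cdot\nabla\ph=\int_\Omega\big[(\dv V)\,V\cdot\nabla\ph+\ph\det DV\big].\]
By mollification this holds for Lipschitz $V$. We sum it over the columns of $\sqrt m\,\Sigma_\e$ and integrate the term $mB_\e\cdot\nabla\ph$ by parts, which gives \eqref{drift}. Next we apply \eqref{drift} to $\ph^2/2$. Since $\inf_\Omega m>0$, Young's inequality gives \eqref{coer} for large $\kappa$.
\end{proof}

From now on $\kappa$ has this value.

\subsection{The limit of $\Pi(q_\e)$}

We first correct the test functions.

\begin{Lemma}\label{corr}
Let $f\in D(L)$ and $F=f\circ\Pi$. Let $u_\e$ solve
\[\kappa u_\e-L_\e u_\e=(\kappa f-Lf)\circ\Pi\ \text{ in }\Omega,\qquad u_\e=F\ \text{ on }\partial\Omega.\]
Then the functions $r_\e=u_\e-F$ are uniformly bounded, and $\|r_\e\|_\e\to0$.
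\end{Lemma}

\begin{proof}
The function $F$ is Lipschitz on $\overline\Omega$ and constant on $\partial\Omega$, and $\nabla^\perp\la\cdot\nabla F=0$ a.e. The uniform bound follows from \eqref{fk}. By \eqref{weak},
\begin{equation}\label{req}
\cE_\e(r_\e,\ph)-\frac1\e\int_\Omega\ph\,\nabla^\perp\la\cdot\nabla r_\e=\ell_\e(\ph),
\end{equation}
where
\[\ell_\e(\ph)=\int_\Omega\Big[\big(c_\e\cdot\nabla F-m\,(Lf)\circ\Pi\big)\ph-\frac m2\,\Sigma_\e^\star\nabla F\cdot\Sigma_\e^\star\nabla\ph\Big].\]
Taking $\ph=r_\e$ and using \eqref{coer}, we get
\[\|r_\e\|_\e^2\leq C\,\ell_\e(r_\e)\leq C'\|r_\e\|_\e.\]
So $\|r_\e\|_\e$ is bounded, and it suffices to show that $\ell_\e(r_\e)\to0$. Extend $r_\e$ by zero outside $\Omega$. Passing to a subsequence, we may assume that $r_\e\rightharpoonup r$ and $\Sigma_\e^\star\nabla r_\e\rightharpoonup\xi$ weakly in $L^2(\R^2)$.

\smallskip
\emph{Step 1. $r$ is a function on the graph.} Let $\ph\in C_c^\infty(\Omega)$. Writing $\ph\nabla r_\e=\nabla(\ph r_\e)-r_\e\nabla\ph$ and using \eqref{drift}, we see that $\cE_\e(r_\e,\ph)$ is bounded. We multiply \eqref{req} by $\e$ and obtain in the limit $\int r\,\nabla^\perp\la\cdot\nabla\ph=0$. Thus $r$ does not depend on $\theta$ in any box. Hence $r=h\circ\Pi$ a.e., where $h$ is bounded and vanishes for $z>R$.

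\smallskip
\emph{Step 2. $h$ is continuous at the interior vertices.} Since $\Sigma_\e\to\Sigma$ in $W^{1,\infty}_{\rm loc}$, we have $\xi=\Sigma^\star\nabla r$ in $H^{-1}_{\rm loc}$, a space stable under multiplication by Lipschitz functions. Take a box at a point of $\cT$, so small that one component of $\Sigma^\star\nabla\la$ stays away from zero on it. In the box, $r=\tilde h(\la)$ for a function $\tilde h$ of one variable, and $\xi=\tilde h'(\la)\,\Sigma^\star\nabla\la$. Dividing by that component, we find that $\tilde h\in H^1$.

By Hypothesis \ref{H2}, there is such a box on every periodic orbit. So $h\in H^1_{\rm loc}$ inside every edge, and $\xi=(h'\circ\Pi)\,\Sigma^\star\nabla\la$ a.e. There is also such a box on each of the two loops of a vertex $O_k$. One half of this box projects to the edge belonging to that loop, and the other half to the third edge. Since $\tilde h$ is continuous, $h$ has the same limit at $O_k$ along all three edges.

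\smallskip
\emph{Step 3.} By the coarea formula and \eqref{edge},
\begin{align*}
\lim_{\e\to0}\ell_\e(r_\e)&=\sum_j\int_{I_j}\Big[\big(\langle c\cdot\nabla\la\rangle_jf'-T_j\cL_jf\big)h-\frac12p_jf'h'\Big]dz\\
&=-\frac12\sum_j\int_{I_j}(p_jf'h)'\,dz.
\end{align*}
There is no boundary term at $O_\infty$, because $h=0$ for $z>R$. There is none at an extremum, because $p_j\to0$ and $f'h$ is bounded. The terms at an interior vertex add up to $\frac12h(O_k)\sum_j\pm\rho_{kj}f_j'(O_k)$, which is zero by \eqref{glue}.
\end{proof}

Next we show that the process does not see the correction.

\begin{Lemma}\label{occ}
Let $g_\e\in C(\overline\Omega)$, with $0\leq g_\e\leq1$ and $g_\e\to0$ in $L^2(\Omega)$, and let
\[U_\e(x)=\E_x\int_0^\tau e^{-\kappa t}g_\e(q_\e(t))\,dt.\]
If $q$ is not exceptional, then $U_\e(q)\to0$.
\end{Lemma}

\begin{proof}
By \eqref{fk}, $U_\e$ solves $\kappa U_\e-L_\e U_\e=g_\e$ with zero boundary value, and $0\leq U_\e\leq1$. By \eqref{weak} and \eqref{coer}, $\|U_\e\|_\e\leq C\|g_\e\|_{L^2}\to0$. By \eqref{ito}, for every integrable stopping time $\zeta\leq\tau$,
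\begin{equation}\label{stop}
U_\e(x)\leq\E_xU_\e(q_\e(\zeta))+\E_x\zeta.
\end{equation}

\emph{Step 1. If the forward orbit of $x\in\Omega$ meets $\cT$ and $x_\e\to x$, then $U_\e(x_\e)\to0$.}
As $\cT$ is open, the orbit passes through some $x_0\in\cT$ at a positive time. Choose a column $V$ of $\Sigma$ with $V\cdot\nabla\la(x_0)\neq0$, and let $V_\e$ be the corresponding column of $\Sigma_\e$. In a box at $x_0$, the integral curves of $V_\e$ solve
\[\frac{d\theta}{dz}=\frac{V_\e\cdot\nabla\theta}{V_\e\cdot\nabla\la}.\]
The right-hand side is bounded and Lipschitz, uniformly for small $\e$. Let $\Theta_\e(z,s)$ be the solution equal to $s$ at $z_0=\la(x_0)$. Fix a small $\eta>0$, and then $\delta>0$ so small that $|\Theta_\e|\leq2\eta$ for $|z-z_0|\leq\delta$ and $|s|\leq\eta$. On this rectangle the maps $(z,s)\mapsto(z,\Theta_\e(z,s))$ are uniformly bi-Lipschitz, by Gronwall's lemma.

Along the arc $\mathcal A_{\e,s}=\{\theta=\Theta_\e(z,s),\ |z-z_0|\leq\delta\}$ we have
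\[\Big|\frac{dU_\e}{dz}\Big|=\Big|\frac{V_\e\cdot\nabla U_\e}{V_\e\cdot\nabla\la}\Big|\leq C|\Sigma_\e^\star\nabla U_\e|.\]
We apply the one-dimensional embedding $H^1\subset L^\infty$ on each arc and integrate in $s$:
\[\int_{-\eta}^\eta\max_{\mathcal A_{\e,s}}U_\e^2\,ds\leq C\|U_\e\|_\e^2\to0.\]
So we can choose arcs $\mathcal A_\e=\mathcal A_{\e,s_\e}$ with $\max_{\mathcal A_\e}U_\e\to0$.

During some time interval $[t_1,t_2]\subset(0,\infty)$, the orbit of $x$ runs along $z=z_0$ from $\theta=-3\eta$ to $\theta=3\eta$. Every continuous path that is uniformly close to this piece of orbit meets $\mathcal A_\e$, because $\theta-\Theta_\e(z,s_\e)$ changes sign along it. By \eqref{sde} and Gronwall's lemma, the process $t\mapsto q_\e(\e t)$ started at $x_\e$ converges in probability to the orbit of $x$, uniformly on $[0,t_2]$. Hence, with probability tending to one, $q_\e$ hits $\mathcal A_\e$ before $\e t_2\wedge\tau$. The claim follows from \eqref{stop}, with $\zeta$ the minimum of the hitting time and $\e t_2\wedge\tau$.

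By Hypothesis \ref{H2}, Step 1 covers every $q$ that is neither critical nor exceptional.

\smallskip
\emph{Step 2. Critical points.} Let $q$ be critical and not exceptional. Then Step 1 applies to all $x\neq q$ near $q$. This is clear if $x$ is periodic. Otherwise the orbit of $x$ tends to $q$ along the stable manifold, and some column of $\Sigma$ is transversal to that manifold near $q$. It follows that $U_\e\to0$ uniformly on every small circle centered at $q$.

There is a $C^2$ function $W$ with
\[\nabla^\perp\la\cdot\nabla W\geq0\ \text{ near }q,\qquad \G W(q)>0.\]
At an extremum we take $W=\pm\la$, since $D^2\la(q)$ is definite and $\Sigma(q)\neq0$. At a saddle, let $y_u,y_s$ be affine coordinates centered at $q$ in which the linear part of $\nabla^\perp\la$ is $(\omega y_u,-\omega y_s)$, with $\omega>0$. For $W=y_u^2-\eta y_s^2$ we have
\[\nabla^\perp\la\cdot\nabla W=2\omega(y_u^2+\eta y_s^2)+O(|y|^3),\qquad \G W(q)=|\Sigma^\star(q)\nabla y_u|^2-\eta|\Sigma^\star(q)\nabla y_s|^2.\]
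As $q$ is not exceptional, $\Sigma^\star(q)\nabla y_u\neq0$, and any small $\eta>0$ will do.

Thus $L_\e W\geq1/C$ on a fixed neighborhood of $q$, for small $\e$. By It\^o's formula, the exit time $\zeta$ from the disc of small radius $\delta$ around $q$ satisfies $\E_q\zeta\leq C\delta$. Then \eqref{stop} gives $\limsup_{\e\to0}U_\e(q)\leq C\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $q$ be non-exceptional. Then, for every $T>0$, the projection $\Pi(q_\e)$ of the solution of \eqref{sk} converges weakly in $C([0,T];\Gamma)$, as $\e\to0$, to the Markov process $Y$ with generator $(L,D(L))$ and initial point $\Pi(q)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{tight}, it suffices to identify the weak limit $\tilde Y$ of $Y_\e=\Pi(q_\e)$ along a sequence $\e\to0$. Fix $f\in D(L)$ and $T>0$. For a path $y$ in $\Gamma$, put $\cM_t(y)=f(y(t))-\int_0^tLf(y(s))\,ds$. Let $r_\e$ be as in Lemma \ref{corr}. By \eqref{ito}, $\cM_{t\wedge\tau}(Y_\e)+\Delta_\e(t)$ is a martingale, where
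\[\Delta_\e(t)=r_\e(q_\e(t))\mathbf 1_{\{t<\tau\}}-\kappa\int_0^{t\wedge\tau}r_\e(q_\e(s))\,ds.\]
Lemma \ref{occ}, with $g_\e=|r_\e|/C$, gives $\int_0^T\E|\Delta_\e(t)|\,dt\to0$. So, along a subsequence, $\E|\Delta_\e(t)|\to0$ for almost every $t\leq T$.

Let $s<t$ be two such times, and let $\Phi$ be a continuous function of the path up to time $s$, with $|\Phi|\leq1$. Passing to the limit in the martingale identity, we get
\[\big|\E\big[(\cM_t(\tilde Y)-\cM_s(\tilde Y))\,\Phi(\tilde Y)\big]\big|\leq4\big(\|f\|_\infty+T\|Lf\|_\infty\big)\,\Pro\Big(\max_{[0,T]}\la(\tilde Y)\geq R\Big).\]
By continuity of the paths, this holds for all $0\leq s<t\leq T$. The left-hand side does not depend on $R$, and the right-hand side vanishes as $R\to\infty$. Hence $\cM_t(\tilde Y)$ is a martingale, and $\tilde Y$ has the law of $Y$.
\end{proof}

\section{The role of the assumptions}\label{sec4}

We show here that neither Hypothesis \ref{H2} nor a restriction on the initial point can be avoided.

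\begin{Remark}\label{gen}
Assume Hypothesis \ref{H1} and let the $\rho_{kj}$ be positive, as in \cite[Definition 4.3]{cwz}. Then $(L,D(L))$ is the generator of a Markov process if and only if $\alpha_j>0$ inside every edge.

Suppose that $\alpha_j(z_0)=0$ at an interior point, and let $f\in D(L)$. By the mean value theorem, $f''$ is bounded along some sequence $z_i\to z_0$ with $z_i\neq z_0$. Since $\alpha_j$ and $\gamma_j$ are locally Lipschitz, $g=f-Lf$ satisfies $g(z_i)-g(z_0)=O(|z_i-z_0|)$. So the range of $I-L$ contains no function equal to $|z-z_0|^{1/2}$ near $z_0$. For a generator this range is the closure of the domain, which here is $C(\Gamma)$. Hence $L$ is not a generator.

For the converse we use, as in \cite{cwz}, the one-dimensional result \cite[Theorem 8.2.1]{fw}. It concerns operators $\frac d{dv_j}\frac d{du_j}$ on the edges of a finite graph, with $u_j,v_j$ finite at the interior vertices and with inaccessible exterior vertices. Under gluing conditions $\sum_j\pm\beta_{kj}\,df/du_j=0$ with $\beta_{kj}>0$, they form the generator of a continuous strong Markov process. By \eqref{edge}, $\cL_j$ has this form, with
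\[u_j'=\frac1{p_je_j},\qquad v_j'=2T_je_j,\qquad e_j=\exp\int\frac{2\langle c\cdot\nabla\la\rangle_j}{p_j}\,dz.\]
On bounded parts of $\Gamma$, $T_j$ is integrable and $|\langle c\cdot\nabla\la\rangle_j|$ is at most $C$ times the length of $C_j(z)$. At an extremum $z_0$ this length is $O(|z-z_0|^{1/2})$. Moreover $T_j$ and $p_j/|z-z_0|$ have finite positive limits there, because $\Tr(\Sigma\Sigma^\star D^2\la)\neq0$. So $e_j$ has a finite positive limit at every finite vertex. Thus $u_j,v_j$ are finite at the interior vertices, where we take $\beta_{kj}=1/e_j(O_k)$. The extrema are inaccessible since $u_j$ diverges there, and so is $O_\infty$, since $\alpha_j$ and $\gamma_j$ are bounded. Finally, for $f$ in the domain of this generator, $(p_je_jf')'=2T_je_jLf$, and $p_je_jf'$ vanishes at an extremum because $f$ is bounded. Hence $f'$ has limits at all finite vertices, and the domain is $D(L)$.
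\end{Remark}

For an exceptional initial point, the only obstruction is that the process may fail to leave its initial level.

\begin{Theorem}\label{iff}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $q$ be exceptional. The conclusion of Theorem \ref{main} holds if and only if, for every $t>0$,
\begin{equation}\label{escape}
\lim_{\delta\to0}\limsup_{\e\to0}\Pro\Big(\max_{s\leq t}|\la(q_\e(s))-\la(q)|\leq\delta\Big)=0.
\end{equation}
\end{Theorem}

\begin{proof}
Assume \eqref{escape}, which is not affected by the auxiliary noise. We only need the conclusion of Lemma \ref{occ}. By Step 1 of its proof, $U_\e\to0$ uniformly on $\{|\la-\la(q)|=\delta\}$, for small $\delta>0$. Apply \eqref{stop} with $\zeta$ the minimum of $t$ and the hitting time of this set. Letting $\e$, $\delta$ and $t$ tend to zero, in this order, we get $U_\e(q)\to0$.

Conversely, assume the convergence. Then the left-hand side of \eqref{escape} is at most the probability that $Y$ stays at $O_k=\Pi(q)$ during $[0,t]$. If this were positive, $O_k$ would be absorbing, since $Y$ is continuous and strong Markov. We would then have $Lf(O_k)=0$ for all $f\in D(L)$. But define $f$ near $O_k$ by $f(O_k)=0$ and $p_je_jf_j'(z)=2\int_{\la(O_k)}^zT_je_j$, and cut it off away from $O_k$. Then $f\in D(L)$ and $Lf(O_k)=1$.
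\end{proof}

\begin{Example}
Condition \eqref{escape} can fail under all the hypotheses of \cite{cwz}. Let $K=\{|x_1|\leq|x_2|\leq1/2\}$, and write its points as $x=y\,(e,1)$, with $|e|\leq1$ and $|y|\leq1/2$. Take a smooth positive $\la$ equal to $1+x_1x_2$ near $K$ and to $|x|^2$ for large $|x|$. After a small perturbation in the remaining region, its critical points are non-degenerate and have distinct values.

A function of the form $y\,\Psi(e,y)$, with $\Psi$ smooth, has bounded gradient in $x$ and vanishes at the origin. It is therefore Lipschitz on $K$, and it extends to a Lipschitz function on $\R^2$. In this way we define first $s$ and $\si$, and then $b$, by
\[s|_K=-\frac{e^2y^2}{\la+e^2},\qquad
\si=\begin{pmatrix}1&0\\ s&\operatorname{dist}(x,K)\end{pmatrix},\qquad
b|_K=y\,\La_e\left[M_e\binom1e-\frac2m\binom10\right].\]
Here $\La_e$ and $M_e$ are the matrices of Lemma \ref{coeff}, with $e$ in place of $\e$. We have $\beta_0\geq1/4$, and Hypotheses 1--3 of \cite{cwz} hold. Our Hypothesis \ref{H2} holds too, because $\si$ is invertible outside $K$, and $K$ contains no periodic orbit and no loop.

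On the segment $e=\e$ we have
\[\nabla\la=y\binom1\e,\qquad \nabla^\perp\la=y\binom{\e}{-1},\qquad B_\e=-\frac{2y}m\binom10,\qquad \La_\e\binom\e1=(\la+\e^2)\binom1s.\]
So both the drift and the noise in \eqref{sde} are parallel to this segment. Until $|y|$ reaches $1/2$, the solution of \eqref{sk} with $q=0$ is $q_\e(t)=y(t)\,(\e,1)$, where
\[dy=-\frac{y}{\e m}\,dt+\frac{dw_1}{\la+\e^2},\qquad y(0)=0.\]
The drift of $y^4$ is at most $-y^4/(C\e)+Cy^2\leq C'\e$. Hence, for $\delta<1/2$,
\[\Pro\Big(\max_{t\leq T}|y(t)|\geq\delta\Big)\leq C'\e T\delta^{-4}.\]
Thus $\Pi(q_\e)$ converges to the constant path $\Pi(0)$ and \eqref{escape} fails. By Theorem \ref{iff}, it does not converge to $Y$.
\end{Example}

\end{document}
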